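\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The algebraic boundary in rank-one tensor completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partial tensors that extend to a rank-one probability tensor form a semialgebraic set. The irreducible components of its algebraic boundary, and the degree of the main component, are determined for every pattern of observed entries. When there are as many observations as parameters, a closed formula for the degree solves a problem of Kahle, Kubjas, Kummer, and Rosen. For general patterns the degree is shown to be \#P-hard to compute. A quantifier-free description of the completable region is derived for all patterns.
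\end{abstract}

\maketitle

\section{Introduction}

The joint distribution of independent discrete random variables is a nonnegative rank-one tensor whose entries sum to one. If only some probabilities are known, a first test of independence is whether they extend to such a tensor. The partial tensors that pass this test form the \emph{completable region}. We study how this region and its boundary depend on the positions of the known entries.

Kubjas and Rosen described the region for matrices and for diagonal patterns~\cite{KR}. Kahle, Kubjas, Kummer, and Rosen considered tensors in which the number of observations equals the number of parameters, every slice is observed, and the region has interior. They proved that the algebraic boundary is defined by an irreducible polynomial $f$ times some of the coordinates \cite[Theorem~3.13]{KKKR}. They obtain $f$ by elimination, do not specify the coordinates, and ask for the degree of $f$ \cite[Problem~3.15]{KKKR}. Cai, Recke, and Yahl extended the description of the boundary to log-linear models, with the same requirement on the number of observations~\cite{CRY}. Here we treat tensors with no assumption on the pattern.

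\begin{example}\label{e:star}
In a $2\times\dots\times2$ tensor of order $n\ge2$, observe the entries $x_1,\dots,x_n$ that have exactly one index equal to $2$. Our results show that the algebraic boundary consists of all coordinate hyperplanes and the hypersurface parametrized by
\[
x_j=q_j\prod_{l\ne j}(1-q_l),\qquad q_1+\dots+q_n=1,
\]
which has degree $n(n-1)$. For $n=3$ this is the sextic of \cite[Example~3.16]{KKKR}. For $n\ge4$ the hypersurface also cuts through the interior of the region.
\end{example}

Entries are indexed by $D=[d_1]\times\dots\times[d_n]$ and parameters by $N=\{(j,k):j\in[n],k\in[d_j]\}$. A vector $\theta\in\C^N$ has \emph{blocks} $\theta_1,\dots,\theta_n$. Let $A$ be the matrix whose column $a_i\in\{0,1\}^N$, $i\in D$, has its ones in the positions $(j,i_j)$. Its rank is $m+1$, where $m=\sum_j(d_j-1)$. Fix a nonempty \emph{pattern} $E\subseteq D$, let $A_E$ be the corresponding submatrix, and put
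\[
r=\rank A_E,\qquad c=m+1-r.
\]
We call $c$ the \emph{corank}, and we call $E$ \emph{independent} if $r=|E|$. The \emph{slices} are the sets $S_{jk}=\{e\in E:e_j=k\}$, and $N_E\subseteq N$ indexes the nonempty ones. The map
\[
p:\C^N\to\C^E,\qquad p(\theta)_e=\theta_{1,e_1}\cdots\theta_{n,e_n},
\]
sends the product of the probability simplices onto the completable region $C_E$. The closure of $p(\C^N)$ is a toric variety $X_E$ of dimension $r$. The \emph{algebraic boundary} of $C_E$ is the Zariski closure of its Euclidean boundary in $X_E(\R)$. For independent $E$ we have $X_E=\C^E$, so this is the usual notion. The hypotheses of \cite[Theorem~3.13]{KKKR} amount to $|E|=r=m$ and $N_E=N$. In particular they force $c=1$.

Section~\ref{s:mass} reduces completability to minimizing the sum of the entries of a completion. In Section~\ref{s:boundary}, Theorem~\ref{t:boundary} lists the components of the algebraic boundary for every $E$. They are a rational variety $H_E$ and certain toric divisors. Section~\ref{s:degree} gives the degree of $H_E$ for every $E$ as a sum over flags (Theorem~\ref{t:flags}). In corank one there is a closed formula (Theorem~\ref{t:closed}), which solves \cite[Problem~3.15]{KKKR} and can be evaluated there in polynomial time. The general sum may have exponentially many terms, and Theorem~\ref{t:hard} shows that computing its value is \#P-hard. Finally, Section~\ref{s:semialg} derives a semialgebraic description of $C_E$ for every $E$. It has exponential size and involves case distinctions. Unlike for diagonal patterns \cite[Theorem~4.6]{KKKR}, a single system of inequalities does not suffice in general.

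Several tools come from the theory of discriminants. The parametrization of $H_E$ is a Horn uniformization in the sense of Kapranov~\cite{Kap}. Such parametrizations also describe boundaries of cones of nonnegative sparse polynomials \cite{FdW}; see also \cite{FFT}. Theorem~\ref{t:flags} adapts the degree computation of Dickenstein, Feichtner, and Sturmfels~\cite{DFS}.

\section{Completions of minimal mass}\label{s:mass}

In this section a \emph{completion} is a nonnegative rank-one completion, and its \emph{mass} is the sum of its entries. Thus $x\in C_E$ if and only if $x$ has a completion of mass one. Write $X_E^{>0}=p(\R_{>0}^N)$ for the set of positive points of $X_E$. Since $C_E$ is the image of a product of simplices, it is compact and equals the closure of $C_E\cap X_E^{>0}$.

All blocks of a vector in the complex column span of $A_E$ have the same sum. Let $L$ be the affine space of dimension $r-1$ in which this sum is one. Let $L^{>0}$ consist of the real points $q\in L$ with $q_{jk}>0$ for all $(j,k)\in N_E$. It contains the barycenter of the columns of $A_E$, so it is Zariski dense in $L$. In the setting of \cite{KKKR,CRY}, the space $L$ is the ramification locus found there.

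The next lemma is an instance of duality in geometric programming~\cite{DPZ}. The minimizer in its proof is the conifold point of~\cite{Gal}.

\begin{lemma}\label{l:min}
Every $x\in X_E^{>0}$ can be written uniquely as $x=\phi(x)\,p(q)$ with $\phi(x)>0$ and $q\in L^{>0}$. The tensor $\phi(x)\,q_1\otimes\dots\otimes q_n$ is the unique completion of minimal mass. The function $\phi=\phi_E$ is continuous and homogeneous of degree one.
\end{lemma}

\begin{proof}
Minimize $\sum\theta_{jk}$ over all $\theta\in\R_{>0}^{N_E}$ with $p(\theta)=x$. An upper bound on all coordinates gives a positive lower bound on each of them, so the minimum is attained. In logarithmic coordinates the constraint set is a translate of $\ker A_E^T$. The minimizer $\theta$ is therefore orthogonal to this kernel and lies in the column span of $A_E$. If $\tau$ is its block sum, then $q=\theta/\tau\in L^{>0}$ and $x=\tau^np(q)$.

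Now take any $q=A_Eu\in L^{>0}$, with $u$ real, and any $\theta\in\R^N_{\ge0}$ with $p(\theta)=x$. The weighted inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\log\prod_j\sum_k\theta_{jk}\ \ge\sum_{(j,k)\in N_E}q_{jk}\log\frac{\theta_{jk}}{q_{jk}}
=\langle u,\log x\rangle-\sum_{(j,k)\in N_E}q_{jk}\log q_{jk},
\end{equation}
with equality exactly if each $\theta_j$ is proportional to $q_j$. If $x=t\,p(q)$, the right side equals $\log t$. This proves minimality and uniqueness. It also shows that $\log\phi$ is the maximum over $q$ of the right side. So $\log\phi$ is a finite convex function of $\log x$, hence continuous. Homogeneity is clear.
\end{proof}

\begin{lemma}\label{l:star}
If $c=0$, then each $x\in X_E^{>0}$ has a unique completion, and $C_E\cap X_E^{>0}=\{\phi=1\}$. If $c\ge1$, then $\lambda C_E\subseteq C_E$ for all $\lambda\in[0,1]$, and $C_E\cap X_E^{>0}=\{\phi\le1\}$.
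\end{lemma}

\begin{proof}
If $c=0$, every $a_i$ is a linear combination of the $a_e$, so $\log x$ determines the logarithms of all entries. If $c\ge1$, there is a linear form $\omega$ that vanishes on the $a_e$ but not on all $a_i$. Let $T$ be a positive rank-one tensor of mass one. The rank-one tensors $(T_is^{\omega(a_i)})_i$, $s>0$, agree with $T$ on $E$, and their masses are unbounded. For $0<\lambda\le1$ one of them has mass $1/\lambda$, so $\lambda T_{|E}\in C_E$. Taking closures gives $\lambda C_E\subseteq C_E$, and Lemma~\ref{l:min} gives the last claim.
\end{proof}

\section{The components of the algebraic boundary}\label{s:boundary}

Let $H_E$ be the Zariski closure of $p(L)$. The dense torus $\T$ of $X_E$ has character lattice $M=\Z A_E\subseteq\Z^N$. On $\C[M]$ we use the derivations $\partial_{jk}$ that multiply the monomial with exponent $u\in M$ by $u_{jk}$. Their sum $\partial_0=\sum_k\partial_{jk}$ does not depend on $j$. For independent $E$ these operators are $\partial_{jk}=\sum_{e\in S_{jk}}x_e\,\partial/\partial x_e$ and the Euler operator. The proof of the following proposition is Kapranov's argument~\cite{Kap}.

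\begin{proposition}\label{p:horn}
The variety $H_E$ is irreducible of dimension $r-1$, and it is the Zariski closure of $\{\phi=1\}$. Let $f_E\in\C[M]$ be an irreducible equation of $H_E\cap\T$. Then $\partial_0f_E$ does not vanish identically on $H_E\cap\T$, and for general $q\in L$
\begin{equation}\label{eq:gauss}
(\partial_{jk}f_E)(p(q))=q_{jk}\,(\partial_0f_E)(p(q)).
\end{equation}
In particular, $p:L\to H_E$ is birational.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:min}, $p$ maps $L^{>0}$ bijectively onto $\{\phi=1\}$. This gives the first sentence. Identify each cotangent space of $\T$ with $M\otimes\C$ by $d\log x_e\mapsto a_e$. Then $df_E$ is the vector $(\partial_{jk}f_E)_{jk}$. For general $q\in L$, the covector $q$ at $p(q)$ pulls back to
\[
\sum q_{jk}\,d\log q_{jk}=\sum dq_{jk}=0
\]
on $L$. So $q$ and $df_E$ span the same conormal line of $H_E$. Summing over a block shows that the nonzero factor between them is $\partial_0f_E$.
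\end{proof}

For independent $E$ we normalize $f_E$ to be a real polynomial that is not divisible by a variable.

A partial tensor is \emph{zero-consistent} if each of its zero entries lies in a slice of zeros \cite[Definition~2.1]{KKKR}. All points in the image of $p$ have this property. If $S$ is a nonempty slice, then $E\setminus S$ indexes the generators on a proper face of the cone spanned by the $a_e$. We regard $X_{E\setminus S}$ as a subvariety of $X_E$ by putting zeros in the positions $S$.

\begin{theorem}\label{t:boundary}
Let $E\subseteq D$ be any nonempty pattern. If $c=0$, the algebraic boundary of $C_E$ is $H_E$. If $c\ge1$, its irreducible components are $H_E$ and the varieties $X_{E\setminus S}$, where $S$ runs over the slices with $\rank A_{E\setminus S}=r-1$.

In particular, if $E$ is independent and $c\ge1$, the algebraic boundary is defined by the product of $f_E$ with exactly those $x_e$ for which $\{e\}$ is a slice.
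\end{theorem}

\begin{proof}
If $c=0$, then $C_E$ is the closure of $\{\phi=1\}$. By homogeneity of $\phi$ it is its own boundary, and Proposition~\ref{p:horn} applies.

Let $c\ge1$. By Lemmas~\ref{l:min} and~\ref{l:star}, the positive boundary points form the set $\{\phi=1\}$, whose Zariski closure is $H_E$. By zero-consistency, every other point of $C_E$ lies in $X_{E\setminus S}$ for some nonempty slice $S$.

Fix a nonempty slice $S=S_{jk}$. Let $\theta_{jk}=0$ and let all other parameters be positive. By Lemma~\ref{l:star}, all sufficiently small positive multiples of $p(\theta)$ lie in $C_E$. They are boundary points, since making $\theta_{jk}$ slightly negative produces negative coordinates. As $\theta$ varies, these points form a Zariski dense subset of the cone $X_{E\setminus S}$. The algebraic boundary is thus the union of $H_E$ and the $X_{E\setminus S}$ for all nonempty slices $S$.

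It remains to remove the redundant members of this union. Suppose $X_{E\setminus S}\not\subseteq H_E$. Choose $x^0\in C_E\setminus H_E$ with support $E\setminus S$, and an open box $B\subseteq\R^E$ around $x^0$ that misses $H_E$. The set $B\cap X_E^{>0}$ is convex in logarithmic coordinates, it meets $C_E$, and $\phi\ne1$ on it. Hence $\phi<1$ on it, and its closure lies in $C_E$.

Choose a facet of the cone spanned by the $a_e$ that contains the face of $E\setminus S$. Let $G\subseteq E$ index its generators and let $\nu$ be an inner normal. For $x\in B\cap X_E^{>0}$, the points $(x_e\epsilon^{\nu(a_e)})_e$ with $0<\epsilon\le1$ stay in $B\cap X_E^{>0}$. Their limit for $\epsilon\to0$ is therefore a point of $C_E$ with support $G$. It is zero-consistent, so $G\subseteq E\setminus S'$ for a nonempty slice $S'$. Since $G$ indexes a facet, $G=E\setminus S'$. Thus $\rank A_{E\setminus S'}=r-1$ and $X_{E\setminus S}\subseteq X_{E\setminus S'}$.

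The varieties listed in the theorem are irreducible of dimension $r-1$, so each is a component.
\end{proof}

\section{The degree of the boundary}\label{s:degree}

Let $P=\conv(0,a_e:e\in E)$. For a facet $\Phi$ of $P$, let $\nu_\Phi\in M^*$ be its primitive inner normal and $\vol\Phi$ its normalized volume with respect to $M$. If $E$ is independent, then $P$ is a standard simplex, all these volumes are one, and the normals are the unit vectors and $(-1,\dots,-1)$.

For $0\ne Q\in\C[M]$, let $\ord_\Phi Q$ be the minimum of $\nu_\Phi$ on the exponents of $Q$, and put
\[
\delta(Q)=-\sum_\Phi\vol(\Phi)\ord_\Phi Q.
\]
This function turns products into sums. It extends to quotients and to exponents in $M\otimes\Q$. The normal toric variety of $P$ maps birationally onto the projective closure of $X_E$, and the toric divisor of $\Phi$ has degree $\vol\Phi$ \cite[Section~5.3]{Ful}. Since principal divisors have degree zero, $\delta$ vanishes on monomials and
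\begin{equation}\label{eq:delta}
\deg H_E=\delta(f_E).
\end{equation}

\subsection{Arbitrary patterns}

Consider the list consisting of the coordinate functions $b_{jk}\in M^*$, $(j,k)\in N_E$, and of $b_0=-\sum b_{jk}$. A \emph{flag} is a chain of subspaces $U_1\subset\dots\subset U_{r-1}$ of $M^*\otimes\R$, with $\dim U_i=i$, each spanned by members of the list. Write $v_i$ for the sum of all members of the list that lie in $U_i$.

\begin{theorem}\label{t:flags}
Let $\xi\in M^*\otimes\R$ be generic. For every nonempty pattern $E$,
\[
\deg H_E=\sum\vol(\Phi)\,\bigl|\det(v_1,\dots,v_{r-1},\nu_\Phi)\bigr|.
\]
The sum runs over all pairs of a flag and a facet $\Phi$ such that $\xi$ lies in the cone spanned by $v_1,\dots,v_{r-1},-\nu_\Phi$. Determinants are taken in a basis of $M^*$.
\end{theorem}

\begin{proof}
The linear forms in the list define the coordinate hyperplanes of $L$ and its hyperplane at infinity. The tropicalization of $L\cap(\C^*)^{N_E}$ is the Bergman fan of this arrangement. It has one unimodular maximal cone of multiplicity one for each flag~\cite{AK}. The tropicalization of $p$ maps the generators of this cone to $v_1,\dots,v_{r-1}$.

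Since $p:L\to H_E$ is birational, the pushforward formula \cite[Theorem~1.1]{ST} says the following. The tropical hypersurface of $f_E$ is the union of the image cones of dimension $r-1$. Its multiplicity at a general point is the sum, over the flags whose image cone contains that point, of the index of $\Z v_1+\dots+\Z v_{r-1}$ in its saturation.

Multiply $f_E$ by a monomial so that its $\xi$-minimal exponent is zero. For $\lambda\ge0$, take the minimum of $\xi+\lambda\nu_\Phi$ on the exponents of $f_E$. This is a concave piecewise linear function of $\lambda$ with initial slope $0$ and final slope $\ord_\Phi f_E$. The slope drops where the ray crosses the tropical hypersurface. The drop is the multiplicity times $|\nu_\Phi(u)|$, where $u\in M$ is the primitive normal of the crossed cone. Each flag whose cone is crossed thus contributes $|\det(v_1,\dots,v_{r-1},\nu_\Phi)|$ to $-\ord_\Phi f_E$. Now apply~\eqref{eq:delta}.
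\end{proof}

\subsection{A closed formula in corank one}

In this subsection $c=1$ and $N_E=N$. The lattice $\Z A$ consists of the integer vectors with equal block sums, so it is saturated. Hence there is $w\in\Z^N$ such that $\langle w,\cdot\rangle$ maps $\Z A$ onto $\Z$ and vanishes on $M$. Let $M'\subseteq\Z A$ be the kernel of this map, and put
\[
g=[M':M],\qquad \ell^+=\max_{i\in D}\langle w,a_i\rangle,\qquad \ell^-=-\min_{i\in D}\langle w,a_i\rangle .
\]
Some block $w_j$ is nonconstant. Take $e\in E$ with $w_{j,e_j}$ not maximal and change its $j$th index to see that $\ell^+\ge1$. Likewise $\ell^-\ge1$. Note that $L$ is defined by block sums one and $\langle w,q\rangle=0$.

For a finite set $Y\subseteq\R^2$ whose lower convex hull has vertices $(y_0,h_0),\dots,(y_l,h_l)$ from left to right, let
\[
\alpha(Y)=\sum_{i=1}^l(y_{i-1}h_i-y_ih_{i-1}).
\]
If $0\in Y$, this is twice the total area of the triangles spanned by the origin and the lower edges. Extend each $\nu_\Phi$ to a vector $\eta^\Phi\in\Q^N$ and put
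\[
\alpha_\Phi=\alpha\bigl(\{(0,0)\}\cup\{(\langle w,a_i\rangle,\langle\eta^\Phi,a_i\rangle):i\in D\}\bigr).
\]

Let $K_j^+$ and $K_j^-$ be the sets of indices at which $w_j$ is maximal and minimal. Let $\gamma_j^+$ be the gap between the two largest distinct values of $w_j$, and $\gamma_j^-$ the gap between the two smallest. Both gaps are $\infty$ if $w_j$ is constant. Fix $k_j^\pm\in K_j^\pm$ and put
\[
\beta_j^\pm=\max(\ell^\pm-\gamma_j^\pm,0),\qquad
\delta_j^\pm=\sum_\Phi\vol(\Phi)\max_{k\in K_j^\pm}\bigl(\eta^\Phi_{j,k_j^\pm}-\eta^\Phi_{jk}\bigr).
\]
Then $\delta_j^\pm=\delta(\zeta_j^\pm)$ for the Laurent polynomial $\zeta_j^\pm=\sum_{k\in K_j^\pm}\theta_{jk}/\theta_{j,k_j^\pm}\in\C[M']$.

We obtain $f_E$ from a univariate discriminant. Let
\[
F(s)=\prod_{j=1}^n\sum_{k=1}^{d_j}\theta_{jk}s^{w_{jk}},\qquad
\rho(\theta)=\prod_{F(\sigma)=1}\sigma F'(\sigma),
\]
where the product is over the $\ell^++\ell^-$ roots of $F-1$ in $\C^*$, with multiplicity. The rational function $\rho$ is regular where the two extreme coefficients of $F$ are nonzero. There it vanishes exactly when $F-1$ has a multiple root.

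\begin{lemma}\label{l:newton}
Let the $\theta_{jk}$ be Puiseux series in $\epsilon$ such that the extreme coefficients of $F$ are nonzero. Let $Y$ be the Newton polygon of $F-1$. If the polynomial attached to each lower edge has only simple roots in $\C^*$, then $\rho$ has valuation $-\alpha(Y)$.
\end{lemma}

\begin{proof}
Consider a lower edge from $(y_0,h_0)$ to $(y_1,h_1)$, with edge polynomial $R$, on a line that meets the vertical axis at height $h$. It accounts for $y_1-y_0$ roots $\sigma$, whose leading coefficients $\sigma_0$ are the nonzero roots of $R$. The leading term of $\sigma F'(\sigma)$ is $\sigma_0R'(\sigma_0)\epsilon^h$. These roots contribute $(y_1-y_0)h=y_1h_0-y_0h_1$ to the valuation.
\end{proof}

\begin{theorem}\label{t:closed}
If $c=1$ and no slice is empty, then
\[
\deg H_E=g\Bigl(\sum_\Phi\vol(\Phi)\,\alpha_\Phi+\sum_{j=1}^n(\beta_j^+\delta_j^++\beta_j^-\delta_j^-)\Bigr).
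\]
In particular, the polynomial $f$ of \cite[Theorem~3.13]{KKKR} has degree
\begin{equation}\label{eq:closed}
g\Bigl(\ell^++\ell^-+\sum_{e\in E}\alpha_e+\sum_{j=1}^n(\beta_j^+\delta_j^++\beta_j^-\delta_j^-)\Bigr).
\end{equation}
Here $\alpha_e$ is computed from any $\eta^e$ such that $A_E^T\eta^e$ is the $e$th unit vector, and only these vectors $\eta^e$ contribute to $\delta_j^\pm$.
\end{theorem}

\begin{proof}
The function $\rho$ is invariant under $\theta_{jk}\mapsto\lambda^{w_{jk}}\theta_{jk}$ and under rescaling the blocks by factors with product one. The quotient of $(\C^*)^N$ by this subtorus is the torus $\T'$ with character lattice $M'$. So $\rho$ is a rational function on $\T'$, and its orders along divisors can be computed in $(\C^*)^N$. The map $\T'\to\T$ is a Galois cover of degree $g$. Let $H'\subseteq\T'$ be the closure of the image of $L\cap(\C^*)^N$. By Proposition~\ref{p:horn}, $H'\to H_E$ is birational.

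First we find the zeros of $\rho$ where the extreme coefficients of $F$ are nonzero. If $F-1$ has a multiple root, we use the subtorus to move it to $s=1$ and to make all block sums one. Then $0=F'(1)=\langle w,\theta\rangle$, so $\theta\in L$. The converse is clear, so the zero set is $H'$.

At a general $q\in L$, the root $s=1$ has multiplicity exactly two, because on $L^{>0}$ the second derivative of $F$ with respect to $\log s$ is positive. A further multiple root would give a second point of $L$ with the same image under $p$. This point would differ from $q$ because the numbers $\langle w,a_i\rangle$ generate $\Z$, and this contradicts birationality. When $F$ is replaced by $(1+\epsilon)F$, the double root splits into two roots, each contributing a factor of order $\epsilon^{1/2}$ to $\rho$. Thus $\rho$ vanishes to order one along $H'$.

Next, the extreme coefficients of $F$ vanish on the divisors $\zeta_j^\pm=0$. These are distinct, except that $\zeta_j^+$ and $\zeta_j^-$ define the same divisor if $w_j$ is constant. Take a line with parameter $\epsilon$ that is transversal to $\zeta_j^+=0$ at a general point. If $w_j$ is nonconstant, the lower vertices of the Newton polygon of $F-1$ are
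\[
(-\ell^-,0),\qquad(\beta_j^+,0),\qquad(\ell^+,1).
\]
The polynomial of the first edge is $F|_{\epsilon=0}-1$. It has simple roots because the general point can be rescaled. The polynomial of the second edge is a binomial. By Lemma~\ref{l:newton}, $\rho$ has order $-\beta_j^+$ along this divisor. The same argument applies to $\zeta_j^-$. If $w_j$ is constant, the vertices are $(-\ell^-,1),(0,0),(\ell^+,1)$, both edge polynomials are binomials, and the order is zero.

It follows that
\[
\tilde f=\rho\prod_j(\zeta_j^+)^{\beta_j^+}(\zeta_j^-)^{\beta_j^-}
\]
is a Laurent polynomial on $\T'$ with divisor $H'$. The product of its $g$ conjugates has divisor $H_E\cap\T$, so it equals $f_E$ up to a unit. All conjugates have the same exponents, and \eqref{eq:delta} gives $\deg H_E=g\,\delta(\tilde f)$.

It remains to show that $\ord_\Phi\rho=-\alpha_\Phi$. Substitute $\theta_{jk}=\theta^0_{jk}\epsilon^{\eta^\Phi_{jk}}$ with generic $\theta^0$. No cancellation occurs in the coefficients of $F-1$, so its lower hull is the one defining $\alpha_\Phi$. Each edge polynomial has the form $R$ or $R-1$, where $R$ is a product of initial forms of the $n$ factors of $F$. These initial forms have independent generic coefficients. Hence the nonzero roots of $R$ are simple, and by rescaling so are those of $R-1$. Lemma~\ref{l:newton} proves the claim.

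In the setting of \cite{KKKR} we have $f=f_E$ up to a scalar, by Theorem~\ref{t:boundary}. For the normal $(-1,\dots,-1)$ we can take all entries of $\eta^\Phi$ equal to $-1/n$. Then $\alpha_\Phi=\ell^++\ell^-$, and this facet contributes nothing to $\delta_j^\pm$.
\end{proof}

Formula~\eqref{eq:closed} can be evaluated in polynomial time. The data $w$, $g$ and $\eta^e$ come from integer linear algebra. Each polygon is the convex hull of the origin and the Minkowski sum of the $n$ polygons $\conv\{(w_{jk},\eta^e_{jk}):k\in[d_j]\}$.

\begin{example}
In Example~\ref{e:star} we have $g=1$, and $\langle w,a_i\rangle+1$ is the number of twos in $i$. Thus $\ell^-=1$ and $\ell^+=n-1$. All sets $K_j^\pm$ are singletons, so $\delta_j^\pm=0$. For each $e$ the lower hull joins $(-1,0)$, $(n-2,0)$ and $(n-1,1)$, so $\alpha_e=n-2$. The degree is $n+n(n-2)=n(n-1)$.
\end{example}

\subsection{The complexity of the degree}

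For independent $E$, write
\begin{equation}\label{eq:parts}
f_E=f_0+f_1+\dots+f_\mu,\qquad f_0f_\mu\ne0,
\end{equation}
with $f_i$ homogeneous of degree $\deg f_0+i$. Since $\partial_0f_E$ does not vanish on $H_E$, a general line through the origin meets $H_E$ transversally in $\mu$ nonzero points.

\begin{proposition}\label{p:mu}
Let $E$ be independent with no empty slice. Choose vectors $w_{jk}\in\Z^c$ such that $a_i\mapsto\sum_jw_{j,i_j}$ maps $\Z A$ onto $\Z^c$ and vanishes on $M$. Let $g$ be the index of $M$ in its saturation $M'$. Then $\mu$ is $g$ times the normalized volume of the Cayley polytope $\conv\{(w_{jk},\mathbf e_j):(j,k)\in N\}\subseteq\R^c\times\R^n$, where $\mathbf e_j$ is the $j$th unit vector.
\end{proposition}

\begin{proof}
Let $x$ be general. By Proposition~\ref{p:horn} there are $\mu$ pairs $(t,q)\in\C^*\times L$ with $x=t\,p(q)$. Hence the column span of $A_E$ meets $p^{-1}(x)$ in $n\mu$ points, namely the $\tau q$ with $\tau^n=t$. Points with block sum zero do not occur, for dimension reasons, and the intersection is reduced by generic smoothness.

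These points are the critical points of $\sum\theta_{jk}$ on $p^{-1}(x)$. This fiber consists of $g$ cosets of a torus with character lattice
\[
\Z^N/M'\cong\Z^c\times\bigl(\Z^n/\Z(1,\dots,1)\bigr).
\]
On each coset the function is a Laurent polynomial with generic coefficients. Its Newton polytope is the image of the Cayley polytope, and passing to the quotient lattice multiplies the normalized volume by $n$. The origin is an interior point because the column span of $A_E$ contains a positive vector. By Kouchnirenko's theorem~\cite{Kou}, the number of critical points of such a Laurent polynomial is the normalized volume of its Newton polytope.
\end{proof}

\begin{theorem}\label{t:hard}
Computing $\deg f_E$ from the list $E$ is \#P-hard under polynomial-time Turing reductions. This holds even for independent patterns of positive corank in tensors of format $2\times\dots\times2$.
\end{theorem}

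\begin{proof}
We first recover $\mu$ from two degrees. For $e\in E$, let $E'=(E\times\{1\})\cup\{(e,2)\}$ in the format $D\times[2]$, and call the new coordinate $z$. This pattern is independent and has the same corank as $E$. Its completions are $T\otimes(1,z/x_e)$, where $T$ completes $x$. Thus $\phi_{E'}(x,z)=\phi_E((1+z/x_e)x)$, and $f_{E'}$ divides
\[
\sum_{i=0}^\mu f_i(x)\,(x_e+z)^ix_e^{\mu-i}.
\]
The substitution $(x,z)\mapsto((1+z/x_e)x,\,z/x_e)$ is an open embedding where $x_e(x_e+z)\ne0$. The displayed polynomial is not divisible by $x_e+z$, so it equals $f_{E'}$ up to a scalar and a power of $x_e$. Consequently $E'$ has the same $\mu$ as $E$, and the top form of $f_{E'}$ is not divisible by $z$. Repeat the construction with $E'$ and its new entry to get $E''$. This time no power of $z$ splits off, so
\[
\mu=\deg f_{E''}-\deg f_{E'}.
\]

Computing the volume of the zonotope $\sum_i[0,u_i]$ from vectors $u_i\in\Z^c$ is \#P-hard~\cite{DGH}. Suppose the entries of the $u_i$ have absolute value less than $2^B$, with $B\ge1$. For $\lambda\in[c+1]$, form a list $w_1,\dots,w_n$ consisting of $\lambda$ copies of each $u_i$ and two copies of each auxiliary vector $\pm2^h\mathbf e_k$, for $0\le h<B$ and $k\in[c]$.

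This list satisfies the following relations with coefficients in $\{0,1\}$. Among the auxiliary vectors there are $v+(-v)=0$ and $v+v+(-2v)=0$. For each copy of $u_i$ there is the relation given by the binary expansions of the entries of $-u_i$. These relations express every member of the list through $c$ unit vectors, so they span the space of all relations. They also involve every member. Choose a basis among them, and let $E\subseteq\{0,1\}^n$ consist of this basis and $0$. Then $E$ is independent, has corank $c$, and has no empty slice.

Apply Proposition~\ref{p:mu} with $w_{j,0}=0$ and $w_{j,1}=w_j$. By the Cayley trick~\cite{HRS}, the normalized volume of the Cayley polytope of the segments $[0,w_j]$ is the volume of their Minkowski sum. Therefore
\[
\mu/g=\sum_{j_1<\dots<j_c}|\det(w_{j_1},\dots,w_{j_c})|.
\]
The right side is a polynomial in $\lambda$ of degree at most $c$, and its coefficient of $\lambda^c$ is the volume of $\sum_i[0,u_i]$. The index $g$ is computable in polynomial time. Interpolation completes the reduction.
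\end{proof}

\section{Semialgebraic descriptions of the completable region}\label{s:semialg}

We first reduce to positive points and independent patterns. Call a nonempty subset $E'\subseteq E$ \emph{rigid} if it satisfies two conditions:
\begin{enumerate}
\item $\rank A_{E'}=|N_{E'}|-n+1$.
\item For each $(j,k)\notin N_{E'}$ there is $e\in S_{jk}$ with $(l,e_l)\in N_{E'}$ for all $l\ne j$.
\end{enumerate}

\begin{proposition}\label{p:zeros}
Let $x\in\R^E_{\ge0}$ have support $E'\ne\emptyset$, and let $E''\subseteq E'$ index a basis of the column span of $A_{E'}$. Then $x\in C_E$ if and only if $x$ is zero-consistent, $x_{|E'}\in X_{E'}$, and $\phi_{E''}(x_{|E''})\le1$, with equality if $E'$ is rigid. The origin lies in $C_E$ if and only if $E\ne D$.
\end{proposition}

\begin{proof}
The first two conditions are necessary, so assume them. Then $x_{|E'}$ and $x_{|E''}$ have the same completions. The parameters of the minimal one vanish outside $N_{E'}$, so by zero-consistency it completes $x$. Hence $\phi_{E''}(x_{|E''})$ is the minimal mass of a completion of $x$.

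If (1) fails, Lemma~\ref{l:star} in the format given by $N_{E'}$ shows that all larger masses occur. If (2) fails for $(j,k)$, increasing $\theta_{jk}$ changes no observed entry, with the same result. If $E'$ is rigid, then (2) forces all parameters outside $N_{E'}$ to vanish, and (1) makes the completion unique. For the origin, use a point mass at an unobserved position.
\end{proof}

Now let $E$ be independent. It remains to compare $\phi$ with $1$ by polynomial sign conditions. Put $h_{jk}=\partial_{jk}f_E\cdot\partial_0f_E$. For $I\subseteq N_E$ define the Hankel matrix
\[
B_I(x)=\Bigl(\sum_tt^{u+v}(t-1)\prod_{(j,k)\in I}h_{jk}(tx)\Bigr)_{0\le u,v<\mu},
\]
where $t$ runs over the roots of $\sum_if_i(x)t^i$, in the notation of \eqref{eq:parts}. Its entries are symmetric in the roots. They are therefore rational functions of $x$ whose denominators are powers of $f_\mu$. Let $\Sigma(x)$ be the sum of the signatures of all the $B_I(x)$. By Descartes' rule, $\Sigma(x)$ can be read off the signs of the coefficients of their characteristic polynomials.

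To cover special points, let $\Sigma^\pm(x)$ be the value of $\Sigma$ at
\[
x^\pm=(1\pm\epsilon_0)x+(\epsilon_1,\dots,\epsilon_r),\qquad1\gg\epsilon_0\gg\epsilon_1\gg\dots\gg\epsilon_r>0 .
\]
The sign of a nonzero polynomial at $x^\pm$ is the sign of the lexicographically first nonzero coefficient of its expansion in the $\epsilon_i$. Thus $\Sigma^\pm(x)$ is an explicit function of the signs of finitely many polynomials in $x$, all derived from $f_E$.

\begin{theorem}\label{t:semialg}
Let $E$ be independent and $x\in\R_{>0}^E$. Then $\phi(x)\le1$ if and only if $\Sigma^-(x)>0$, and $\phi(x)\ge1$ if and only if $\Sigma^+(x)<0$. Together with Proposition~\ref{p:zeros}, this gives a quantifier-free description of the completable region of every pattern.
\end{theorem}

\begin{proof}
First let $x$ lie outside a suitable hypersurface. Then the $\mu$ roots $t$ are distinct, and each $tx$ is a general point of $H_E$. So $tx=p(q)$ for a unique $q\in L$, whose coordinates in $N_E$ are nonzero. By \eqref{eq:gauss}, for real $t$ the point $q$ is real and $h_{jk}(tx)$ has the sign of $q_{jk}$. By Lemma~\ref{l:min}, all these signs are positive exactly for the root $t=1/\phi(x)$.

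Hermite's theorem \cite[Section~4.3]{BPR} states that the signature of $B_I(x)$ is the sum, over the real roots $t$, of the signs of $(t-1)\prod_Ih_{jk}(tx)$. Hence
\[
\Sigma(x)=\sum_{t\text{ real}}\sgn(t-1)\prod_{(j,k)\in N_E}\bigl(1+\sgn h_{jk}(tx)\bigr)=2^{|N_E|}\sgn(1-\phi(x)).
\]
For arbitrary positive $x$, the points $x^\pm$ avoid the excluded hypersurface. By continuity and homogeneity of $\phi$, we have $\phi(x^-)<1$ exactly if $\phi(x)\le1$, and $\phi(x^+)>1$ exactly if $\phi(x)\ge1$.
\end{proof}

For diagonal patterns the completable region is \emph{basic closed}, that is, it is the solution set of finitely many weak polynomial inequalities \cite[Theorem~4.6]{KKKR}. This fails for other patterns, already under the hypotheses of \cite[Theorem~3.13]{KKKR}.

\begin{proposition}
For $n\ge4$, the completable region of Example~\ref{e:star} is not basic closed.
\end{proposition}

\begin{proof}
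Here $\phi(x)$ is the minimum on $\R_{>0}$ of $F(s)=s^{-1}\prod_j(1+x_js)$. Let $x_1>\dots>x_n>0$. Then $F$ is positive on the interval $(-1/x_4,-1/x_3)$ and vanishes at its endpoints. Its maximum $\psi(x)$ on this interval is a critical value. As in the proof of Theorem~\ref{t:closed}, this gives $x/\psi(x)\in H_E$.

Let $x_4\to0$ with $x_1,x_2,x_3$ fixed. Then $\psi(x)\ge F(-1/(2x_4))$ tends to infinity, while $\phi(x)\le F(1)$ stays bounded. So $\psi>\phi$ on a nonempty open set. The corresponding points $x/\psi(x)$ lie in the interior of $C_E$. They form a set of dimension $n-1$, which is Zariski dense in $H_E$.

Suppose $C_E=\{Q_1\ge0,\dots,Q_l\ge0\}$ with nonzero polynomials $Q_i$. Some $Q_i$ must change sign at a general point of $\{\phi=1\}$, so $f_E$ divides it to an odd power. Then $Q_i$ also changes sign at a general point of $H_E$ in the interior of $C_E$. This is a contradiction.
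\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} F.~Ardila and C.~Klivans, \emph{The Bergman complex of a matroid and phylogenetic trees}, J. Combin. Theory Ser. B 96 (2006), 38--49.

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F.~Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{CRY} M.~Cai, C.~O.~Recke, and T.~Yahl, \emph{Completions to discrete probability distributions in log-linear models}, arXiv:2312.15154.

\bibitem{DFS} A.~Dickenstein, E.~M.~Feichtner, and B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. 20 (2007), 1111--1133.

\bibitem{DPZ} R.~J.~Duffin, E.~L.~Peterson, and C.~Zener, \emph{Geometric Programming}, Wiley, 1967.

\bibitem{DGH} M.~Dyer, P.~Gritzmann, and A.~Hufnagel, \emph{On the complexity of computing mixed volumes}, SIAM J. Comput. 27 (1998), 356--400.

\bibitem{FFT} E.~Feliu, J.~Ferrer, and M.~L.~Telek, \emph{Copositivity, discriminants and nonseparable signed supports}, arXiv:2512.07373.

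\bibitem{FdW} J.~Forsg{\aa}rd and T.~de~Wolff, \emph{The algebraic boundary of the sonc cone}, arXiv:1905.04776.

\bibitem{Ful} W.~Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{Gal} S.~Galkin, \emph{The conifold point}, arXiv:1404.7388.

\bibitem{HRS} B.~Huber, J.~Rambau, and F.~Santos, \emph{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}, J. Eur. Math. Soc. 2 (2000), 179--198.

\bibitem{KKKR} T.~Kahle, K.~Kubjas, M.~Kummer, and Z.~Rosen, \emph{The geometry of rank-one tensor completion}, SIAM J. Appl. Algebra Geom. 1 (2017), 200--221. Statement numbers refer to arXiv:1605.01678.

\bibitem{Kap} M.~M.~Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. 290 (1991), 277--285.

\bibitem{Kou} A.~G.~Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

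\bibitem{KR} K.~Kubjas and Z.~Rosen, \emph{Matrix completion for the independence model}, J. Algebr. Stat. 8 (2017), 1--21.

\bibitem{ST} B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. 15 (2008), 543--562.

\end{thebibliography}

\end{document}
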